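# Large deviations for lacunary sums by an explicit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aistleitner, Gantert, Kabluchko, Prochno and Ramanan proved that lacunary sums with $a_{k+1}/a_k\to\infty$ satisfy the same large deviation principle as sums of independent variables. We prove this in a few lines by coupling the points $a_kU \bmod 1$ with independent uniform points. We also give elementary proofs of their theorem on geometric progressions and of their example with no large deviation principle.

## 1. Introduction

Let $U$ be uniform on $[0,1]$, let $a_1,a_2,\dots$ be positive integers, and let $f(x)=\cos 2\pi x$. Put
$$
S_n=\sum_{k=1}^n f(a_kU),\qquad Z_n(\theta)=\mathbb E\,e^{\theta S_n},\qquad \widetilde\Lambda(\theta)=\log\int_0^1e^{\theta f(x)}\,dx .
$$
Write $\Lambda^*(x)=\sup_{\theta\in\mathbb R}[\theta x-\Lambda(\theta)]$. Then $\widetilde I=\widetilde\Lambda^*$ is the rate function for sums of independent copies of $f(U)$. "The LDP" means the large deviation principle for $S_n/n$ with speed $n$.

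The main theorem of Aistleitner, Gantert, Kabluchko, Prochno and Ramanan [1] is the following. Its second sentence is due to Frühwirth, Juhos and Prochno [2].

**Theorem A.** *If $a_{k+1}/a_k\to\infty$, then the LDP holds with rate function $\widetilde I$. The same is true for every continuous $1$-periodic $f:\mathbb R\to\mathbb R$.*

Two companion theorems of [1] show what happens without large gaps.

**Theorem B.** *Let $a_k=q^k$ with an integer $q\ge2$. Then $n^{-1}\log Z_n$ converges to a function $\Lambda_q$, locally uniformly on an open set $\mathcal D\subset\mathbb C$ containing $\mathbb R$. The LDP holds with rate function $I_q=\Lambda_q^*$, which is positive for $x\ne0$ and infinite for $|x|>1$. Moreover:*

- *(i) $I_q<\widetilde I$ on $(0,1)$, and $I_q(1)\le\widetilde I(1)$.*
- *(ii) $I_q\to\widetilde I$ locally uniformly on $(-1,1)$ as $q\to\infty$.*
- *(iii) $\Lambda_q$ and $\widetilde\Lambda$ have the same derivatives at $0$ up to order $q$, namely the cumulants of $f(U)$. The derivatives of $I_q$ and $\widetilde I$ at $0$ also agree up to order $q$.*
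- *(iv) $\Lambda_q^{(q+1)}(0)=\widetilde\Lambda^{(q+1)}(0)+(q+1)2^{-q}$.*

**Theorem C.** *There is a sequence with $a_{k+1}/a_k\ge2$ for which no LDP holds. For this sequence and every $x\in(0,1)$,*
$$
0<\liminf_{n\to\infty} -\tfrac1n\log\mathbb P(S_n>nx)<\limsup_{n\to\infty} -\tfrac1n\log\mathbb P(S_n>nx)<\infty .
$$

In [1], the last display is stated for sufficiently small $x>0$.

### Previous proofs

The proof of Theorem A in [1] replaces the exponential by a Taylor polynomial and expands a product of trigonometric polynomials. It then shows that no nontrivial combination of the frequencies vanishes, and takes a double limit. A probabilistic proof is given there only when $a_k$ divides $a_{k+1}$. The proof in [2] follows the Fourier route and adds a Stone–Weierstrass approximation. These are the simplest proofs I know of. The later papers [3, 4] concern moderate deviations and cumulants.

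For Theorem B, [1] quotes the spectral gap theorem for transfer operators and analytic perturbation theory. Parts (i)–(iv) use Taylor truncation, a second operator perturbation, and a comparison of moments with counts of lattice paths.

### What is new

- **Theorem A follows from one explicit coupling** (Section 2, which is complete in itself). The proof needs no polynomial approximation, Fourier expansion or divisibility. It treats all continuous $f$ at once and gives an error bound for each $n$.
- **Theorem B is proved without spectral theory** (Sections 3 and 4). Part (ii) comes from the same coupling, with an explicit bound. Parts (i), (iii) and (iv) are read off from one identity.
- **Theorem C follows for the whole range $0<x<1$** (Section 5).

The remaining theorem of [1], Theorem D in the arXiv version, is false as stated. Section 6 explains why.

### Credit for ideas

Approximating lacunary systems by independent variables or martingales is classical; see the survey [5]. Our coupling randomizes the familiar nested-interval construction of a point $x$ with each $a_kx$ near a prescribed target. Adding a uniform variable modulo 1 to create independence is a device used by Schatte for random walks on the circle; see [6] for that method. I have not found Lemma 1 in the literature.

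Section 3 combines three known ideas: contraction by coupling in a suitable metric (see [7]), invariant complex cones [8], and the Yang–Lee principle that absence of zeros gives analyticity. Alternating long blocks to prove Theorem C is the idea of [1].

### Results quoted

We use the following textbook facts. Theorem A needs only the first, which is also used in [1, 2].

- **Gärtner–Ellis** [9, Theorem 2.3.6]. If $n^{-1}\log Z_n$ converges on $\mathbb R$ to a finite differentiable function $\Lambda$, then the LDP holds with rate function $\Lambda^*$.
- **Fekete.** If $0<M_{n+m}\le M_nM_m$ for all $n,m$, then $M_n^{1/n}$ converges.
- **Vitali and Hurwitz.** Uniformly bounded analytic functions on a disc that converge on a diameter converge locally uniformly. If they have no zeros, then the limit either has no zeros or vanishes identically.

## 2. Proof of Theorem A

**Lemma 1.** *Let $a_1,\dots,a_n$ be positive integers. There are real random variables $U,V_1,\dots,V_n$ such that $U$ is uniform modulo $1$, the $V_k$ are independent and uniform modulo $1$, and always*
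$$
|a_kU-V_k|\le\delta_k:=\frac12\sum_{j=k+1}^n\frac{a_k}{a_j}.
$$

*Proof.* Let $W_0,\dots,W_n$ be independent and uniform on $[-\frac12,\frac12]$. Set
$$
U_k=W_0+\frac{W_1}{a_1}+\dots+\frac{W_k}{a_k},\qquad U=U_n,\qquad V_k=a_kU_k .
$$
The summand $W_0$ makes $U$ uniform modulo 1. Likewise, $V_k=a_kU_{k-1}+W_k$ is uniform modulo 1 conditionally on $W_0,\dots,W_{k-1}$. These variables determine $V_1,\dots,V_{k-1}$, so the $V_k \bmod 1$ are independent. Finally, $a_kU-V_k=\sum_{j>k}W_j\,a_k/a_j$. ∎

*Proof of Theorem A.* The law of $S_n$ depends only on the law of $U \bmod 1$, so we may use the $U$ of Lemma 1. Let $w$ be the modulus of continuity of $f$. Then $S_n$ differs from the i.i.d. sum $\sum_k f(V_k)$ by at most $\sum_k w(\delta_k)$. Hence, for real $\theta$,
$$
\Bigl|\frac1n\log Z_n(\theta)-\widetilde\Lambda(\theta)\Bigr|\le\frac{|\theta|}{n}\sum_{k=1}^n w(\delta_k). \tag{1}
$$
Summing a geometric series gives
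$$
\delta_k\le\frac1{2(r-1)}\qquad\text{if } a_{j+1}/a_j\ge r>1\text{ for } k\le j<n. \tag{2}
$$
So $\delta_k\to0$ as $k\to\infty$, uniformly in $n$. Since $w$ is bounded and $w(0+)=0$, the right side of (1) tends to $0$. The function $\widetilde\Lambda$ is differentiable, so Gärtner–Ellis applies. ∎

From now on, $f(x)=\cos2\pi x$.

## 3. Theorem B: convergence and the LDP

For $x\in[0,1]$ and $0\le j<q$, write $x_j=(x+j)/q$, and define
$$
L_\theta g(x)=\frac1q\sum_{j=0}^{q-1}e^{\theta f(x_j)}g(x_j).
$$
For $1$-periodic $\varphi$, a change of variables gives
$$
\int_0^1\varphi\,L_\theta g=\int_0^1\varphi(qx)\,e^{\theta f(x)}g(x)\,dx.
$$
Iterating, and using that $qU$ is uniform modulo 1, we get $Z_n(\theta)=\int_0^1L_\theta^n1$ for all complex $\theta$.

Fix a real $\theta$. Put $C=2\pi|\theta|+1$ and $h_n=L_\theta^n1$.

**Step 1: the real limit.** Call a positive function *$c$-regular* if its logarithm is $c$-Lipschitz. Sums of $c$-regular functions are $c$-regular. If $h_n$ is $C$-regular, then so is each function $x\mapsto e^{\theta f(x_j)}h_n(x_j)$, because $2C/q\le C$. By induction every $h_n$ is $C$-regular, and therefore
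$$
e^{-C}\max h_n\le Z_n(\theta)\le\max h_n .
$$
Positivity of $L_\theta$ gives $\max h_{n+m}\le\max h_n\cdot\max h_m$. By Fekete's lemma, $\Lambda_q(\theta)=\lim n^{-1}\log Z_n(\theta)$ exists. Jensen's inequality and $|S_n|\le n$ give
$$
0\le\Lambda_q(\theta)\le|\theta|. \tag{3}
$$

**Step 2: a contraction.** Define
$$
P_ng(x)=\frac{L_\theta(h_ng)(x)}{h_{n+1}(x)}=\sum_jp_j(x)g(x_j),\qquad p_j(x)=\frac{e^{\theta f(x_j)}h_n(x_j)}{q\,h_{n+1}(x)}.
$$
The weights $p_j$ sum to 1 and are $2C$-regular. For Lipschitz $g:[0,1]\to\mathbb C$, let
$$
[g]=\sup_{x\ne y}\frac{|g(x)-g(y)|}{1-e^{-6C|x-y|}} .
$$
Any two values of $g$ differ by at most $[g]$.

Let $t=|x-y|>0$ and $s=e^{-2Ct}$. Both $p_j(x)$ and $p_j(y)$ are at least $s\,p_j(x)$. Hence
$$
P_ng(x)-P_ng(y)=s\sum_jp_j(x)\bigl(g(x_j)-g(y_j)\bigr)+(1-s)(A-B),
$$
where $A$ and $B$ are convex combinations of values of $g$. Since $|x_j-y_j|\le t/2$, the modulus of the right side is at most
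$$
\bigl(s(1-e^{-3Ct})+1-s\bigr)[g]=(1-e^{-5Ct})[g].
$$
Thus
$$
[P_ng]\le\rho\,[g],\qquad \rho:=\sup_{0<t\le1}\frac{1-e^{-5Ct}}{1-e^{-6Ct}}. \tag{4}
$$
The ratio is continuous, is less than 1, and tends to $5/6$ as $t\to0$. So $\rho<1$.

**Step 3: no zeros near $\theta$.** For complex $z$, put $g_n=(L_{\theta+z}^n1)/h_n$. Then $g_0=1$ and $g_{n+1}=P_n(e^{zf}g_n)$.

Fix $0<\eta<1-\rho$. The quantity $\varepsilon=\|e^{zf}-1\|_\infty+[e^{zf}]$ tends to $0$ with $z$. So, for all $z$ in some disc about $0$,
$$
\rho(\eta+2\varepsilon)\le\eta(1-\eta-2\varepsilon). \tag{5}
$$
For such $z$ we claim that $g_n(0)\ne0$ and $[g_n]\le\eta|g_n(0)|$ for every $n$.

This is clear for $n=0$. Assume it for $n$, and let $g=g_n/g_n(0)$. Then $[g]\le\eta$ and $|g-1|\le\eta$. So $v=e^{zf}g$ satisfies
$$
|v-1|\le\eta+2\varepsilon,\qquad [v]\le\|e^{zf}\|_\infty[g]+\|g\|_\infty[e^{zf}]\le\eta+2\varepsilon .
$$
Since $P_n$ is an average, $|P_nv(0)|\ge1-\eta-2\varepsilon>0$. By (4) and (5), $[P_nv]\le\eta|P_nv(0)|$. As $g_{n+1}=g_n(0)P_nv$, the claim follows.

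In particular, $g_n/g_n(0)$ has positive real part. Hence $Z_n(\theta+z)=\int_0^1h_ng_n\ne0$.

**Step 4: conclusion.** We have found a disc about $\theta$ on which no $Z_n$ vanishes. On it, take the branch of $\log Z_n$ that is real on $\mathbb R$. The functions $\exp(n^{-1}\log Z_n)$ are uniformly bounded there, because $|Z_n(\zeta)|\le e^{n|\zeta|}$. By Step 1 they converge on the real diameter to $e^{\Lambda_q}>0$.

By Vitali and Hurwitz, they converge locally uniformly to a function without zeros. So their logarithmic derivatives converge locally uniformly. Integrating from $\theta$ shows that $n^{-1}\log Z_n$ does too.

Let $\mathcal D$ be the union of these discs over real $\theta$. The branches agree on overlaps, since each overlap is convex and meets $\mathbb R$. Thus $\Lambda_q$ is analytic on $\mathcal D$, and Gärtner–Ellis gives the LDP.

By (3), $I_q(x)=\infty$ for $|x|>1$. Also by (3), $\Lambda_q(0)=\Lambda_q'(0)=0$, so $I_q(x)>0$ for $x\ne0$. ∎

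## 4. Theorem B: parts (i)–(iv)

Both $\Lambda_q$ and $\widetilde\Lambda$ are convex, nonnegative and zero at $0$. So the suprema defining $I_q(x)$ and $\widetilde I(x)$ may be restricted to $\theta\ge0$ when $x\ge0$, and to $\theta\le0$ when $x\le0$.

Also, $\widetilde\Lambda$ is even and $\widetilde\Lambda(\theta)/\theta\to\max f=1$ as $\theta\to\infty$. Hence the convex function $\widetilde I$ is finite, and therefore continuous, on $(-1,1)$.

**Proof of (ii).** Let $\gamma=\pi/(q-1)$. Since $w(\delta)\le2\pi\delta$, (1) and (2) give $|\Lambda_q(\theta)-\widetilde\Lambda(\theta)|\le\gamma|\theta|$. Therefore
$$
\widetilde I\bigl(\max(|x|-\gamma,0)\bigr)\le I_q(x)\le\widetilde I(|x|+\gamma).
$$
Now let $q\to\infty$ and use the continuity of $\widetilde I$. ∎

For the other parts, multiply the exponential series of $\frac\theta2e^{2\pi ix}$ and $\frac\theta2e^{-2\pi ix}$ to get
$$
e^{\theta f(x)}=\sum_{m\in\mathbb Z}c_me^{2\pi imx},\qquad c_m=c_m(\theta)=\sum_{l\ge0}\frac{(\theta/2)^{|m|+2l}}{l!\,(|m|+l)!}.
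$$
Here $c_0=e^{\widetilde\Lambda(\theta)}$. All these series converge absolutely, so for any frequencies $a_k$,
$$
Z_n(\theta)=\sum_{\substack{m\in\mathbb Z^n\\ m_1a_1+\dots+m_na_n=0}}c_{m_1}\cdots c_{m_n}. \tag{6}
$$

**Proof of (i).** For $\theta>0$, every $c_m$ is positive. In the sum for $Z_{2n}$, keep only the vectors in which each pair $(m_{2j-1},m_{2j})$ is $(0,0)$ or $(q,-1)$. This gives $Z_{2n}\ge(c_0^2+c_qc_1)^n$. Hence $\Lambda_q(\theta)>\widetilde\Lambda(\theta)$ for all $\theta>0$, and in particular $I_q(1)\le\widetilde I(1)$.

If $0<x<1$, then $\theta x-\Lambda_q(\theta)\le\theta x-\widetilde\Lambda(\theta)\to-\infty$ as $\theta\to\infty$. So the positive supremum $I_q(x)$ is attained at some $\theta>0$. At that point,
$$
I_q(x)=\theta x-\Lambda_q(\theta)<\theta x-\widetilde\Lambda(\theta)\le\widetilde I(x).\qquad∎
$$

**Proof of (iii) and (iv).** The term of (6) indexed by $m$ vanishes to order $\sum_k|m_k|$ at $\theta=0$. Suppose $m\ne0$ and $\sum_k m_kq^k=0$. The first nonzero entry of $m$ is divisible by $q$, and some other entry is nonzero. So $\sum_k|m_k|\ge q+1$.

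Equality holds exactly when $(m_k,m_{k+1})=\pm(q,-1)$ for some $k<n$ and all other entries vanish. Thus, for fixed $n$,
$$
Z_n(\theta)=c_0^n+2(n-1)\frac{(\theta/2)^{q+1}}{q!}+O(\theta^{q+2}).
$$
Take logarithms and divide by $n$. By the locally uniform convergence in Section 3, each Taylor coefficient converges as $n\to\infty$. So
$$
\Lambda_q(\theta)=\widetilde\Lambda(\theta)+\frac{\theta^{q+1}}{2^q\,q!}+O(\theta^{q+2}).
$$
This proves (iv) and the first half of (iii).

Both $\Lambda_q'$ and $\widetilde\Lambda'$ equal $\theta/2+O(\theta^2)$. They therefore have analytic inverses near $0$, and these inverses are $I_q'$ and $\widetilde I'$. Since $\Lambda_q'-\widetilde\Lambda'=O(\theta^q)$, we get $I_q'-\widetilde I'=O(x^q)$. As $I_q(0)=\widetilde I(0)=0$, it follows that $I_q-\widetilde I=O(x^{q+1})$. ∎

## 5. Proof of Theorem C

Let $a_1=1$. For $i!\le k<(i+1)!$, put $a_{k+1}=2a_k$ if $i$ is odd, and $a_{k+1}=ka_k$ if $i$ is even. Write $R_n(x)=-n^{-1}\log\mathbb P(S_n>nx)$. Consider $n=(i+1)!$, so that $i!=o(n)$.

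- For odd $i$, $S_n$ is within $2\cdot i!$ of $\sum_{l=1}^nf(2^lU')$, where $U'=a_{i!}U$ is uniform modulo 1.
- For even $i$, Lemma 1 and (2) put $S_n$ within $2\cdot i!+\pi n/(i!-1)=o(n)$ of an i.i.d. sum.

The functions $I_2$ and $\widetilde I$ are nondecreasing on $[0,\infty)$ and continuous on $(0,1)$. So for $0<x<1$, $R_n(x)$ tends to $I_2(x)$ along odd $i$ and to $\widetilde I(x)$ along even $i$. Theorem B(i) now gives the middle inequality.

An LDP with rate function $J$ would give, for $0<x<x'<1$,
$$
\widetilde I(x)\le\limsup_n R_n(x)\le\inf_{(x,\infty)}J\le\inf_{[x',\infty)}J\le\liminf_n R_n(x')\le I_2(x').
$$
Letting $x'\downarrow x$ contradicts Theorem B(i).

For the first inequality we use the standard Azuma–Hoeffding argument. Since $a_k>a_1+\dots+a_{k-1}$, every nonempty product of distinct $f(a_kU)$ has mean zero. For $|u|\le1$, convexity gives $e^{\theta u}\le\cosh\theta+u\sinh\theta$. Hence $Z_n(\theta)\le\cosh^n\theta\le e^{n\theta^2/2}$, and Markov's inequality gives $R_n(x)\ge x^2/2$.

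For the last inequality, choose $\theta>0$ with $c_0(\theta)>e^{\theta x}$. By (6),
$$
c_0^n\le Z_n(\theta)\le e^{\theta nx}+e^{\theta n}\,\mathbb P(S_n>nx).
$$
So $\limsup_n R_n(x)\le\theta-\log c_0<\infty$. ∎

## 6. A correction concerning Theorem D

Theorem D of [1], as stated in the arXiv version, concerns $a_k=2^k+y_k$ with certain random integers $0\le y_k\le4^{\lceil k^{2/3}\rceil}$. It asserts that the LDP holds almost surely with rate function $\widetilde I$. Every such sequence satisfies $a_k\le6^k$, so the next proposition refutes the assertion. The argument is the one used in [1] to show $I_q(1)\le\log q$.

**Proposition 2.** *If $a_k\le K^k$ for some $K>1$ and all $k$, then the LDP does not hold with rate function $\widetilde I$.*

*Proof.* Given $0<x<1$, choose $\delta>0$ with $f\ge x$ on $[0,\delta]$. If $U\le\delta K^{-n}$, then $S_n\ge nx$. So $\mathbb P(S_n\ge nx)\ge\delta K^{-n}$, and the LDP upper bound would force $\widetilde I(x)\le\log K$ for all $x\in(0,1)$. However, for every $\theta>0$,
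$$
\lim_{x\uparrow1}\widetilde I(x)\ge\theta-\widetilde\Lambda(\theta)=-\log\int_0^1e^{\theta(f(u)-1)}\,du .
$$
By dominated convergence, the right side tends to infinity with $\theta$. This is a contradiction. ∎

Proposition 2 also gives a negative answer to the question in [1] of whether a transcendental limit of $a_{k+1}/a_k$ yields the rate function $\widetilde I$. It does not decide whether some other LDP holds in that case, which is asked in [4, Problem 3].
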